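# Spreading speeds need not exist in Lotka–Volterra competition–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Lotka–Volterra competition–diffusion system on the line, with constant coefficients and compactly supported initial data. For four or more species, we construct an open set of coefficients for which the dominant species has no spreading speed. Its average speed oscillates forever between almost zero and almost its speed in empty space. This happens although competition is strictly hierarchical and the solution converges locally to a constant equilibrium. For three species, we show that the speed can depend on the initial data. The proofs rest on a reduction, valid uniformly for all large times, of the composition of a pushed front to a replicator equation.

## 1. Introduction

Consider $n+1$ competing species,

$$
\partial_tu_i=d_i\,\partial_{xx}u_i+g_iu_i,\qquad g_i=r_i-\sum_{j=0}^na_{ij}u_j,\qquad i=0,\dots,n,\quad x\in\mathbb R. \tag{1}
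$$

The coefficient vector $\pi=(d_i,r_i,a_{ij})$ has positive constant entries. The initial data are continuous, nonnegative and compactly supported. The problem of finding the speed at which each species spreads goes back to Shigesada and Kawasaki [21].

Let $E_j$ be the equilibrium at which only species $j$ is present. We call (1) *hierarchical* if

$$g_i(E_j)>0>g_j(E_i)\qquad\text{for all } i>j.$$

The kinetics is then as simple as possible: every positive solution of the ODE converges to $E_n$ [23].

Define

$$
\overline c_i=\inf\Big\{c\ge0:\limsup_{t\to\infty}\sup_{x\ge ct}u_i=0\Big\},\qquad 
\underline c_i=\inf\Big\{c\ge0:\liminf_{t\to\infty}\sup_{x\ge ct}u_i=0\Big\}.
$$

Always $0\le\underline c_i\le\overline c_i\le2\sqrt{d_ir_i}$. The minimal speeds used in [6, 12] are at most our $\underline c_i$. So $\underline c_i<\overline c_i$ rules out a spreading speed in those senses too.

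### Previous results

For two hierarchical species, the weaker being the faster, Girardin and Lam [7] proved that both speeds exist and depend only on the coefficients. Weak competition is treated in [15], and strong competition in [2, 17].

For three species, Lam, Liu and Liu [12] bounded the third speed, and determined it in a subregime. They assume that the interface between the first two species offers no favorable gap to the third. For any number of species with a common competition term, Shu and Xiao [22] proved that the fastest species excludes the others.

Giletti, Girardin and Matano [6] pointed out that an interface between competitors can act as a moving favorable patch of bounded size. They computed the effect of a prescribed patch on a scalar equation, and Lam, Nadin and Yu [13] extended this to general patches. The survey [14] describes the interaction between invasion speeds as a fundamental open problem.

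Spreading speeds are known to fail when an oscillation is imposed from outside. It can be placed in the tail of the initial datum [11], in the medium [4], or in the motion of the patch [6, Theorem 2.4]. To our knowledge, no such failure was known for (1) with compactly supported data.

### New results

Write $M_i=\int u_i(0,x)\,dx$. For $H\ge1$, let $\mathcal D_H$ be the set of data supported in $[-H,H]$ with $0\le u_i(0,\cdot)\le H$ and $M_i\ge1/H$ for all $i$. Every datum with nonzero components belongs to $\mathcal D_H$ for large $H$.

**Theorem 1 (four or more species).** *Let $n\ge3$, $\eta\in(0,1)$ and $H\ge1$. There is a nonempty open set of hierarchical coefficient vectors, with $|2\sqrt{d_ir_i}-2|<\eta$ for $i\ge1$, for which every solution with data in $\mathcal D_H$ has the following properties.*

1. *It converges to $E_n$ uniformly on $|x|\le c_0t$, for some $c_0>0$.*
2. *The dominant species has no spreading speed:*
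$$0<\underline c_n\le\eta,\qquad \overline c_n\ge2-\eta .$$

*If $n=3$, then $\underline c_i\le\eta$ and $\overline c_i\ge2-\eta$ for each of $i=1,2,3$.*

**Theorem 2 (three species).** *Let $n=2$, $\eta\in(0,1)$ and $H\ge1$. There are $s\in(0,1)$ and a nonempty open set of hierarchical coefficient vectors such that, for every $(\phi_0,\phi_1,\phi_2)\in\mathcal D_H$:*

- *the solution with data $(\phi_0,\phi_1,\phi_2)$ has $\underline c_2\ge2-\eta$;*
- *the solution with data $(\phi_0,\phi_1,s\phi_2)$ has $0<\underline c_2\le\overline c_2\le\eta$.*

*Both solutions converge to $E_2$ uniformly on $|x|\le c_0t$, for some $c_0>0$.*

Thus the two-species theory does not extend to general hierarchical systems. With three species, no formula in the coefficients can give the speeds. With four, the speeds need not exist, and the oscillation can fill almost all of $[0,2\sqrt{d_nr_n}]$.

The sets are open with respect to all coefficients, including the diffusivities. They contain systems with equal diffusivities, and systems in which weaker competitors are faster, $d_0r_0>\dots>d_nr_n$. They depend on $H$. We do not decide whether every individual three-species solution has a speed.

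### The mechanism

Species $0$ is fast and fills the habitat. The other species are nearly identical, and they invade it together in a pushed front. Their growth rate is appreciable only in a bounded patch at this front. Selection in the patch differs from selection behind it, because species $0$ is present in the patch.

Theorem 3 in Section 5 shows that the composition of the patch follows a replicator equation whose payoffs we can choose. We make the game in the patch cyclic while keeping the kinetics hierarchical. The species then lead the front in turn, for geometrically increasing times, and different leaders impose different speeds.

We borrow several ideas. Neutral fractions of pushed fronts were studied in [3, 10, 20], and selection inside such fronts was studied formally by Korolev [18, 19]. Heteroclinic cycles and their divergent time averages are due to May and Leonard [16] and Gaunersdorfer [5]. The bound on the width of the front is in the spirit of Zlatoš [24]. Section 4 adapts the proof of Harris' theorem by Hairer and Mattingly [9].

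## 2. The neutral system

Fix $n\ge2$, $\eta$ and $H$. Write $v=u_0$, $u=(u_1,\dots,u_n)$ and $U=u_1+\dots+u_n$. We will perturb the *neutral system*

$$
v_t=v_{xx}+Rv(1-v-b\cdot u),\qquad \partial_tu_i=\partial_{xx}u_i+Gu_i,\qquad G=1-av-U. \tag{2}
$$

Its coefficient vector is denoted by $\pi_0$. Each $b_j$ is one of two numbers $b_-<b_+$. Put

$$
\mu=\frac{\eta}{100},\quad \beta=64\mu^2,\quad \gamma=\frac{\mu^2}{4},\quad a=1-\gamma,\quad b_-=\frac{1+\beta}{a},\quad c_-=4\mu,\quad c_+=2-\mu .
$$

We choose $b_+$ first and then $R$.

### Choice of $b_+$

Let $\bar w=1-\gamma/2$. Call $f\in C^1[0,\bar w]$ *monostable* if it vanishes at the endpoints, is positive between them, and has $f'(0)>0$. By Aronson and Weinberger [1], the equation $w_t=w_{xx}+f(w)$ then has a spreading speed $c^*(f)$, equal to its minimal wave speed. That is, solutions with nonzero compactly supported data in $[0,\bar w]$ tend uniformly to $\bar w$ on $|x|\le ct$ if $c<c^*(f)$, and to $0$ on $|x|\ge ct$ if $c>c^*(f)$.

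Set
$$f_\pm(w)=w\min\{\bar w-w,\ \gamma/2+(ab_\pm-1)w\}.$$
We claim that, for large $b_+$,

$$f_\pm\text{ has a monostable minorant on } [0,\bar w] \text{ with speed greater than }c_\pm. \tag{3}$$

For $f_-$, take $w(\bar w-w)(\gamma/2+\beta w)$. By Hadeler and Rothe [8], the minimal speed for $w(1-w)(w+s)$ is $(1+2s)/\sqrt2$ when $0<s\le1/2$. After rescaling, our minorant has speed at least $\bar w\sqrt{\beta/2}>4\mu$.

For $f_+$, note that $f_\infty(w)=w(\bar w-w)$ has speed $2\sqrt{\bar w}>c_+$. Fix $c$ between these two numbers. At some time $s$, the solution for $f_\infty$ with datum $\frac12\mathbf 1_{[-1,1]}$ exceeds $3/4$ on $|x|\le cs+1$. If a monostable $f$ is uniformly close to $f_\infty$, then by Gronwall's lemma its solution exceeds $1/2$ there. Iterating gives $c^*(f)\ge c$. Since $f_+\to f_\infty$ uniformly on $[0,\bar w]$ as $b_+\to\infty$, rounding off the corner of $f_+$ proves (3).

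### Choice of $R$

**Lemma 1.** *There is an absolute constant $A$ with the following property. Let $w>0$ solve $w_t=dw_{xx}+gw$, with $d\in[1/2,2]$, in a tube $\{t\ge t_0,\ |x-Y(t)|\le\ell\}$. Suppose that $Y$ is continuous and piecewise linear with $|Y'|\le4/\ell$, and that $g\ge A\ell^{-2}$ wherever $w\le w_1$. If $w\ge w_0>0$ on the initial section, then*
$$w(t,Y(t))\ge k(t):=\min\{w_1,\ w_0e^{(t-t_0)/\ell^2}\}.$$

*Proof.* Let $\phi(z)=(1-z^2)^2$. Since $\phi''(\pm1)>0$, we have $\phi+4|\phi'|-d\phi''<A\phi$ on $(-1,1)$ for large $A$. So $\underline w=k(t)\phi((x-Y(t))/\ell)$ satisfies $\underline w_t-d\underline w_{xx}<A\ell^{-2}\underline w$ inside the tube. For $0<q<1$, this excludes a first contact point between $w$ and $q\underline w$. ∎

An *entire solution* will mean a bounded nonnegative solution defined on $\mathbb R^2$.

**Lemma 2.** *Let $R$ be large. For each $\theta'>0$ there is $s(\theta')>0$ such that the following holds for either sign. If an entire solution of (2) has $b\cdot u\ge b_\pm U$ everywhere and $U(0,0)\ge\theta'$, then*
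$$U(s,x)\ge1-\gamma\qquad\text{for } s\ge s(\theta'),\quad |x|\le c_\pm s .$$

The hypothesis $b\cdot u\ge b_-U$ always holds.

*Proof.* Comparison with the logistic ODE gives $v,U\le1$, so $|G|\le1$. Hence the $u_i$ have a modulus of continuity independent of $R$. We first show that

$$v\le(1-b\cdot u)_++\gamma/2. \tag{4}$$

By translation it suffices to do so at the origin. Let $k=(1-b\cdot u(0,0))_++\gamma/4$. Then $1-b\cdot u\le k$ on $[-\varrho^2,0]\times[-\varrho,\varrho]$, with $\varrho$ independent of $R$. In this cylinder, $w=v-k\le1$ satisfies $w_t-w_{xx}\le-\frac{R\gamma}4w$ wherever $w>0$. Comparison gives
$$w(0,0)\le e^{-R\gamma\varrho^2/4}+1/\cosh(\varrho\sqrt{R\gamma}/2).$$
This is at most $\gamma/4$ for large $R$, which proves (4).

By (4), $U_t\ge U_{xx}+f_\pm(U)$. Also $U(0,\cdot)\ge\theta'/2$ on a neighborhood of $0$ that depends only on $\theta'$. Now apply (3) and comparison. ∎

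Fix such an $R$, with $R\ge\max\{2,A/\gamma\}$.

## 3. The front is a moving patch of bounded size

From now on we consider (1) with $|\pi-\pi_0|\le2\varepsilon$ in the maximum norm, where $\varepsilon$ is small. We keep the notation $G=1-av-U$, so $|g_i-G|\le C\varepsilon$ for $i\ge1$. The data are assumed to satisfy

$$
0\le u_i(0,\cdot)\le H\mathbf 1_{[-H,H]},\qquad M_i>0,\qquad M_0\ge1/H,\qquad M_1+\dots+M_n\ge1/H. \tag{D}
$$

Constants $C,c>0$, and the thresholds meant by "small $\varepsilon$" and "large $t$", depend only on $\pi_0$ and $H$ unless stated otherwise. Subscripts indicate further dependence.

We use the following standard facts. Logistic comparison gives $u_i\le\max\{H,2\}$, and $u_i\le2$ for $t\ge1$. If $\Gamma_s$ is the heat kernel, then

$$
e^{-Cs}\,\Gamma_{d_is}*u_i(t)\le u_i(t+s)\le e^{Cs}\,\Gamma_{d_is}*u_i(t),\qquad U(t,x)\le Ce^{-(x-3t)}. \tag{5}
$$

For $d\in[1/2,2]$ and $0<s\le T$,

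$$\int|\Gamma_{ds}-\Gamma_s|\,e^{\mu|x|}\,dx\le C_T|d-1|. \tag{6}$$

In particular, on bounded time intervals solutions depend continuously on $\pi$ in the sup norm, uniformly in the data.

Parabolic estimates give uniform continuity for $t\ge2$. They also give *compactness*: if $\pi^k\to\pi$ and $t_k\to\infty$, then translates of solutions by any $(t_k,x_k)$ converge locally uniformly, along a subsequence, to an entire solution with coefficients $\pi$.

Put $\theta=\gamma/(8b_+)$. For a time $t_0$ chosen below, define the front position

$$X(t)=\max\{x:\ U(s,x)\ge\theta\text{ for some }s\in[t_0,t]\}.$$

This is a nondecreasing function of $t$.

**Proposition 3.** *There are $t_0$, $t_*$ and $L\ge1$ such that, for small $\varepsilon$, $t\ge t_*$ and $s\ge0$:*

(a) *$0\le X(t)\le3t+C$ and $4\mu s-C\le X(t+s)-X(t)\le C(1+s)$.*

(b) *$U(t,x)\le C\min\{1,e^{-2\mu(x-X(t))}\}$ for all $x$. For each $\ell$, $U(t,x)\ge c_\ell$ when $|x-X(t)|\le\ell$.*

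(c) *$v\ge1-2\gamma$ for $X(t)+1\le x\le4t$.*

(d) *$U\ge1-2\gamma$ for $0\le x\le X(t)-L$, and also for $|x|\le3\mu t$.*

*Proof.* **Step 1: propagation.** Let $s_0=s(\theta)$ be given by Lemma 2. For large $t$ and small $\varepsilon$,

$$
U(t,x)\ge\theta\ \Longrightarrow\ U(t+s,y)\ge1-2\gamma\quad\text{for } s\ge s_0,\ |y-x|\le4\mu s. \tag{7}
$$

For $s\in[s_0,2s_0]$, this follows from Lemma 2 and compactness. Larger $s$ follow by iteration, since $1-2\gamma\ge\theta$.

For the neutral system, $1-av\ge\gamma/2$ at large times, so $U_t\ge U_{xx}+U(\gamma/2-U)$. By (5) and scalar KPP spreading, $U(t,0)\ge\gamma/4$ for large $t$. Fix such a time $t_0\ge3$, large enough that (7) holds for $t\ge t_0$. Then $U(t_0,0)\ge\theta$ for small $\varepsilon$.

Thus $X$ is well defined, and $0\le X(t)\le3t+C$ by (5). The second part of (d) follows from (7).

We have $U(t',X(t))\ge\theta$ for some $t'\in[t_0,t]$. Necessarily $t'>t-s_0$, since otherwise (7) contradicts the maximality of $X(t)$. By uniform continuity, $U\ge\theta/2$ near $X(t)$ at a fixed short time before $t'$. So (5) gives the lower bound in (b). Applying (7) at $(t',X(t))$ gives

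$$
U(t+s,y)\ge1-2\gamma\quad\text{for } s\ge s_0,\ |y-X(t)|\le4\mu s. \tag{8}
$$

In particular, $X(t+s)\ge X(t)+4\mu(s-s_0)$ for all $s\ge0$.

**Step 2: proof of (c).** Fix $t_1\ge t_0$ such that $4s\ge X(s)+2$ for $s\ge t_1$. Let $t$ be large and $X(t)+1\le x\le4t$. For $s\in[t_1,t]$ put $Y(s)=\min\{x,4s\}$. Then $Y(t_1)=4t_1$ and $Y(s)\ge X(s)+1$.

Hence $U\le\theta$ in the tube $|y-Y(s)|\le1$. In this tube, $g_0\ge R\gamma\ge A$ wherever $v\le1-2\gamma$. On its initial section, $v\ge c$ by (5). Lemma 1 gives (c) for all $t$ beyond some fixed time $t_2$.

**Step 3: the tail.** In the region of (c) we have $G\le3\gamma$, so $g_i\le4\gamma=\mu^2$ for $i\ge1$. Fix $t\ge t_2$. For $s\in[t_2,t]$, put
$$\xi(s)=X(t)+1-4\mu(t-s-s_0)\ge X(s)+1 .$$
In the region $\xi(s)<y<4s$, the function $Ce^{-2\mu(y-\xi(s))}$ is a supersolution of the linear equation satisfied by $u_i$, because $8\mu^2\ge4d_i\mu^2+\mu^2$.

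For large $C$, this function dominates $u_i$ when $y\le\xi(s)$. It also does so when $y\ge4s$ or $s=t_2$, since there $u_i\le Ce^{-2\mu y}$ by (5). Comparison up to $s=t$ gives the upper bound in (b). Together with (5), that bound gives $X(t+s)-X(t)\le C(1+s)$.

**Step 4: the rest of (d).** Let $t$ be large and $0\le x\le X(t)-L$. If $x\le X(t_2)$, then $x\le3\mu t$, a case already covered. Otherwise choose $s\in t_2+\mathbb N$ with $X(s)\le x<X(s+1)$. Then $s<t$, $x-X(s)\le C$ and $L\le C(1+t-s)$. If $L$ is large, (8) started at time $s$ applies to $(t,x)$. ∎

Let $\chi$ be the indicator function of $\{x<0\}\cup\{x>4t\}$. Parts (c) and (d) give the bounded patch:

$$G-2\chi\le\mu^2+\mathbf 1_{\{|x-X(t)|\le L\}}. \tag{9}$$

## 4. Mixing in the patch

For $t\ge t_*$ and a Borel function $f$, define

$$
W_t(x)=e^{-\mu(x-X(t))},\qquad \|f\|_t=\sup_x\frac{|f|}{W_t},\qquad \lambda_t(f)=\frac{f(X(t))}{U(t,X(t))},\qquad I_t=X(t)+[1,2].
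$$

By Proposition 3, $\|U(t)\|_t\le C$ and $|\lambda_t(f)|\le C\|f\|_t$. The *composition of the front* is the probability vector $m(t)$ with

$$m_i(t)=\lambda_t(u_i(t)),\qquad i=1,\dots,n.$$

Let $S(t',t)$ be the evolution operator of $\partial_{xx}+G-2\chi$. Let $S_i(t',t)$ be that of $d_i\partial_{xx}+g_i-2\chi$. These linear operators are defined by Duhamel's formula. Their kernels lie between $e^{\pm C(t'-t)}$ times the corresponding heat kernels.

Suppose $t'-t\le T$. As maps from $\|\cdot\|_t$ to $\|\cdot\|_{t'}$, the operators have norm at most $C_T$. By (6) and Gronwall's lemma, $S_i-S$ has norm at most $C_T\varepsilon$.

The cutoff $\chi$ causes only an exponentially small error. Indeed,

$$
u_i(t')=S_i(t',t)u_i(t)+\int_t^{t'}S_i(t',s)[2\chi u_i(s)]\,ds, \tag{10}
$$

and (5) gives $\|\chi u_i(s)\|_s\le Ce^{-\mu X(s)}\le Ce^{-4\mu^2s}$. Therefore, for $t'-t\le T$,

$$
\|u_i(t')-S(t',t)u_i(t)\|_{t'}\le C_T\big(\varepsilon\|u_i(t)\|_t+e^{-4\mu^2t}\big). \tag{11}
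$$

Summing over $i$ gives

$$
\|U(t')-S(t',t)U(t)\|_{t'}\le C_T\,e(t),\qquad e(t):=\varepsilon+e^{-4\mu^2t}. \tag{12}
$$

**Proposition 4.** *After increasing $t_*$, there is $h>0$ such that the following hold for small $\varepsilon$ and all $t'\ge t\ge t_*$. Here $\tilde S$ denotes $S$ or any $S_i$.*

(i) $\|\tilde S(t',t)f\|_{t'}\le Ce^{C\varepsilon(t'-t)}\|f\|_t$.

(ii) *$\lambda_{t'}\big(\tilde S(t',t)\mathbf 1_{I_t}\big)\ge ce^{-C\varepsilon(t'-t)}$ if $t'\ge t+h$.*

(iii) $\|u_i(t)-m_i(t)U(t)\|_t\le C\varepsilon\,m_i(t)+Ce^{-ct}$.

The factor $m_i$ in (iii) is essential, because each $m_i$ will repeatedly become exponentially small.

*Proof.* In Steps 1 and 2, write $S=S(t+h,t)$. Let $U,W$ denote $U(t),W_t$, and let $U',W'$ denote the same functions at time $t+h$.

**Step 1: two inequalities.** By (9),
$$
SW\le e^{2\mu^2h}W+\int_t^{t+h}e^{\mu^2(t+h-s)}\,\Gamma_{t+h-s}*\big[\mathbf 1_{\{|x-X(s)|\le L\}}S(s,t)W\big]\,ds .
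$$
By Proposition 3(a), the first term is at most $Ce^{-2\mu^2h}W'$. Fix $h$ so that this is at most $W'/8$.

The second term is at most $Ce^{-2\mu|x-X(t+h)|}$. This is at most $W'/8$ outside a bounded interval around $X(t+h)$, and $U'\ge c$ on that interval. Hence, for some $K_0$,

$$SW\le\tfrac14W'+K_0U'. \tag{13}$$

By Proposition 3(b), the function $U'-W'/(16K_0)$ is positive only within a bounded distance of $X(t+h)$. The lower bound on the kernel of $S$ therefore gives $\sigma\in(0,1)$ such that

$$
f\ge0,\quad \int_{I_t}f\ge\int_{I_t}U\quad\Longrightarrow\quad Sf\ge\sigma\Big(U'-\frac{W'}{16K_0}\Big). \tag{14}
$$

**Step 2: contraction.** Put $\nu=\sigma/(4K_0)$ and
$$[f]_t=\inf_{l\in\mathbb R}\ \sup_x\frac{|f-lU|}{U+\nu W}.$$
This seminorm is equivalent to $\|f-\lambda_t(f)U\|_t$, uniformly in $t$.

Suppose $|f|\le U+\nu W$. The two functions $U+\nu W\pm f$ are nonnegative, and their sum is at least $2U$. After possibly replacing $f$ by $-f$, we may apply (14) to $U+\nu W+f$. With (12) and (13), this gives
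$$
-\big(1-\tfrac{3\sigma}4\big)U'-\tfrac\nu2W'-Ce(t)W'\ \le\ Sf\ \le\ \big(1+\tfrac\sigma4\big)U'+\tfrac\nu4W'+Ce(t)W'.
$$
Thus
$$|Sf-\tfrac\sigma2U'|\le(1-\tfrac\sigma4)(U'+\nu W')+Ce(t)W'.$$

For a general $f$, subtract a multiple $lU$ with $|l|\le C\|f\|_t$, rescale, and use (12) again. We obtain

$$
[Sf]_{t+h}\le\big(1-\tfrac\sigma4\big)[f]_t+Ce(t)\|f\|_t. \tag{15}
$$

Writing $f=\lambda_t(f)U+(f-\lambda_t(f)U)$, we also obtain

$$
|\lambda_{t+h}(Sf)-\lambda_t(f)|\le C[f]_t+Ce(t)\|f\|_t. \tag{16}
$$

**Step 3: iteration.** Take times $s_k\ge t_*$ with $s_{k+1}=s_k+h$. We consider two kinds of sequences: those with $f_{k+1}=\tilde S(s_{k+1},s_k)f_k$, and $f_k=u_i(s_k)$. Write $\Delta_k=[f_k]_{s_k}$ and $\lambda_k=\lambda_{s_k}(f_k)$, so that $\|f_k\|_{s_k}\le C(\Delta_k+|\lambda_k|)$.

Let $q=1-\sigma/8$. For large $t_*$ and small $\varepsilon$, estimates (11), (15), (16) and the bound on $S_i-S$ give

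$$
\Delta_{k+1}\le q\Delta_k+C_1\varrho_k,\qquad |\lambda_{k+1}-\lambda_k|\le C_1(\Delta_k+\varrho_k). \tag{17}
$$

For the first kind of sequence, $\varrho_k=e(s_k)|\lambda_k|$. For the second, $0<\lambda_k\le1$ and $\varrho_k=\varepsilon\lambda_k+e^{-4\mu^2s_k}$. Put $D=2C_1/(1-q)$.

*Proof of (i).* By (17), the quantity $|\lambda_k|+D\Delta_k$ grows by a factor of at most $1+Ce(s_k)$ at each step. Since $\sum_ke^{-4\mu^2s_k}\le C$, this proves (i).

*Proof of (ii).* Let $N_k=\lambda_k-D\Delta_k$. If $N_k>0$, then (17) gives
$$N_{k+1}\ge N_k+C_1\Delta_k-Ce(s_k)(N_k+D\Delta_k)\ge(1-Ce(s_k))N_k .$$
Start at the time $s\in[t+h,t+2h)$ for which $t'-s\in h\mathbb N$, with $f_0=U(s)\mathbf 1_{\{|x-X(s)|\le\ell\}}$. Then $\lambda_0=1$ and $\Delta_0\le Ce^{-\mu\ell}$. So $N_0\ge1/2$ for a fixed large $\ell$. Since $\tilde S(s,t)\mathbf 1_{I_t}\ge cf_0$ and $\lambda_k\ge N_k$, positivity gives (ii).

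*Proof of (iii).* Take $f_k=u_i(s_k)$, starting at a time in $[t_*,t_*+h)$. Let $Q_k=\Delta_k-D\varepsilon\lambda_k$ and $q'=q+C_1D\varepsilon$. By (17),
$$
Q_{k+1}\le q'Q_k-\big[D(1-q')-C_1(1+D\varepsilon)\big]\varepsilon\lambda_k+Ce^{-4\mu^2s_k}.
$$
For small $\varepsilon$, the bracket is positive and $q'\le(1+q)/2$. Hence $Q_k\le Ce^{-cs_k}$, which is (iii). ∎

## 5. The front follows a replicator equation

Let $\alpha\in[-1,1]^n$ and $B\in[-1,1]^{n\times n}$. Let $\pi_\varepsilon$ be obtained from $\pi_0$ by setting
$$a_{i0}=a-\varepsilon\alpha_i,\qquad a_{ij}=1-\varepsilon B_{ij}\qquad(1\le i,j\le n).$$

**Theorem 3.** *There is $K\ge1$, depending only on $\pi_0$ and $H$, with the following property. Let $\delta,\varsigma\in(0,1)$, and let $\varepsilon$ be small, depending also on $\delta$ and $\varsigma$. Suppose that $|\pi-\pi_\varepsilon|\le\varepsilon^2$, and that the data satisfy (D) with $M_i\ge\varsigma$ for $i\ge1$. Put $t_\varepsilon=\varepsilon^{-1/2}$.*

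*Then on $[t_\varepsilon,\infty)$ there are a Lipschitz curve $p(t)$ of positive probability vectors and step functions $\kappa,\kappa'$ with values in $[1/K,K]$, such that $|m_i/p_i-1|\le\delta$ and, for almost every $t$,*

$$
\Big|\frac d{dt}\log\frac{p_i}{p_j}-\varepsilon(F_i-F_j)\Big|\le\varepsilon\delta,\qquad F_i=\kappa\,(Bp)_i+\kappa'\alpha_i. \tag{18}
$$

*Moreover,*

$$M_i/K\le p_i(t_\varepsilon)\le KM_i^{1/K}. \tag{19}$$

*Proof.* **Step 1: bounds on $m_i$.** By (5), $u_i(t_*)\ge cM_i\mathbf 1_{I_{t_*}}$. So (10) and Proposition 4(ii) give

$$m_i(t)\ge cM_ie^{-C\varepsilon t}\qquad\text{for }t\ge t_*+h. \tag{20}$$

For $t_*\le s\le t_\varepsilon$, formula (10), Proposition 4(i) and (5) give
$$m_i(t_\varepsilon)\le C\big(e^{C_2s}M_i+e^{-4\mu^2s}\big).$$
If $M_i\le1$, choose $s=t_*+\frac1{2C_2}\log(1/M_i)$, which is at most $t_\varepsilon$ for small $\varepsilon$. This yields $m_i(t_\varepsilon)\le CM_i^c$. If $M_i>1$, use $m_i\le1$. So $m(t_\varepsilon)$ satisfies (19), with $K$ independent of $\delta$ and $\varsigma$.

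By (20), the exponentially decaying errors in (10), (11) and Proposition 4(iii) are $O(\varepsilon^2m_i(t))$ for all $t\ge t_\varepsilon$, once $\varepsilon$ is small. In particular,

$$\|u_i(t)-m_i(t)U(t)\|_t\le C\varepsilon\,m_i(t)\qquad\text{for }t\ge t_\varepsilon. \tag{21}$$

**Step 2: expansion over a long interval.** Fix $T\ge2h$, and assume $\varepsilon T\le1$. Let $t\ge t_\varepsilon$, $t'=t+T$ and $m=m(t)$. Errors in functions of $x$ are measured in the weighted norms. By (11), (12) and (21),

$$u_i(s)=m_iU(s)+O_T(\varepsilon m_i)\qquad\text{for }t\le s\le t'. \tag{22}$$

In the sup norm, $g_i-G=\varepsilon((Bu)_i+\alpha_iv)+O(\varepsilon^2)$. Since $u$ and $v$ are bounded, (22) gives
$$(g_i-G)u_i=\varepsilon m_i\big((Bm)_iU^2+\alpha_iUv\big)+O_T(\varepsilon^2m_i).$$

Apply Duhamel's formula for the operator $d_i\partial_{xx}+G-2\chi$. By (6), replacing $d_i$ by $1$ costs $O_T(\varepsilon^2m_i)$. The source $2\chi u_i$ contributes an error of the same size. Therefore
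$$
u_i(t')=S(t',t)u_i(t)+\varepsilon m_i\int_t^{t'}S(t',s)\big[(Bm)_iU^2+\alpha_iUv\big](s)\,ds+O_T(\varepsilon^2m_i).
$$

Define
$$
\kappa=\frac1T\int_t^{t'}\lambda_{t'}\big(S(t',s)U^2(s)\big)\,ds,\qquad 
\kappa'=\frac1T\int_t^{t'}\lambda_{t'}\big(S(t',s)(Uv)(s)\big)\,ds .
$$
By Proposition 3, both $U^2(s)$ and $(Uv)(s)$ lie between $c\mathbf 1_{I_s}$ and $CW_s$. So Proposition 4(i) and (ii) give $\kappa,\kappa'\in[1/K,K]$, with $K$ independent of $T$.

Put $\zeta=\lambda_{t'}(S(t',t)U(t))-1$. This number is $O_T(\varepsilon)$ and does not depend on $i$. By (21) and Proposition 4(i),
$$\big|\lambda_{t'}(S(t',t)u_i(t))-m_i(1+\zeta)\big|\le C\varepsilon m_i,$$
again with $C$ independent of $T$.

Apply $\lambda_{t'}$ to the expansion of $u_i(t')$, divide by $m_i$, and take logarithms. We get

$$
\Big|\log\frac{m_i(t')}{m_i(t)}-\zeta-\varepsilon T\big(\kappa(Bm)_i+\kappa'\alpha_i\big)\Big|\le C\varepsilon+C_T\varepsilon^2. \tag{23}
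$$

**Step 3: interpolation.** Set $p=m$ at the times $t_\varepsilon+kT$. In between, interpolate all the functions $\log(p_i/p_j)$ linearly. By (22), on each interval both $p_i$ and $m_i$ stay within a factor $1+O_T(\varepsilon)$ of their initial value.

Subtracting (23) for $j$ from (23) for $i$ cancels $\zeta$. This gives (18) with $C/T+C_T\varepsilon$ in place of $\delta$. Choose $T$ large and then $\varepsilon$ small. ∎

## 6. The speed of the front and the state behind it

The composition controls the speed.

**Lemma 5.** *There are $\iota,T_1>0$, depending only on $\pi_0$ and $H$, such that for small $\varepsilon$ and large $t$:*

$$
\sum_{j:\,b_j=b_+}m_j(t)\ge1-\iota\ \Longrightarrow\ X(t+T_1)-X(t)\ge(2-\mu)T_1,
$$

$$
\sum_{j:\,b_j=b_-}m_j(t)\ge1-\iota\ \Longrightarrow\ X(t+T_1)-X(t)\le70\mu T_1 .
$$

*Proof.* Fix a large $T_1$. Suppose that one implication fails along a sequence with $\iota\to0$, $\varepsilon\to0$ and $t\to\infty$. Translate by $(t,X(t))$ and pass to an entire solution of (2). By Proposition 3, it satisfies
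$$U(0,0)\ge c,\qquad U(0,x)\le Ce^{-2\mu x},\qquad \inf_{\mathbb R^2}(U+v)>0,$$
with $c$ and $C$ independent of $T_1$.

By Proposition 4(iii), each species outside the relevant sum vanishes at time $0$. By (5), it vanishes identically. Hence $b\cdot u=b_\pm U$.

In the case of $b_+$, Lemma 2 gives $U(T_1,c_+T_1)\ge1-\gamma>\theta$, provided $T_1\ge s(c)$. This contradicts the failure of the first implication.

In the case of $b_-$, let $\Phi=v+b_-U-1$. Since $G\ge-\Phi$,
$$\Phi_t-\Phi_{xx}=-Rv\Phi+b_-UG\ge-(Rv+b_-U)\Phi .$$
The coefficient $Rv+b_-U$ has a positive lower bound, and $\Phi$ is bounded on $\mathbb R^2$. The maximum principle gives $\Phi\ge0$. As $a\ge1/b_-$, it follows that $G\le1-1/b_-\le2\beta$. Thus
$$U(s,x)\le Ce^{-2\mu(x-66\mu s)}\qquad\text{for }s\ge0.$$
On the other hand, the failure of the second implication, together with Proposition 3(a), yields a point with $0\le s\le T_1$, $x\ge70\mu T_1$ and $U(s,x)\ge\theta$. This is impossible if $Ce^{-8\mu^2T_1}<\theta$. ∎

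Far behind the front, the dominant species wins, whatever $\alpha$ is.

**Lemma 6.** *Suppose that*

$$B_{ii}=0,\qquad B_{ij}>0\ \text{ and }\ B_{ij}+B_{ji}\le0\quad\text{for } i>j. \tag{24}$$

*For each small $\varepsilon$, every $\pi$ close enough to $\pi_\varepsilon$ is hierarchical. Its solutions with data satisfying (D) converge to $E_n$ uniformly on $|x|\le c_0t$, for some $c_0>0$.*

*Proof.* At $\pi_\varepsilon$, for $i,j\ge1$ we have
$$g_i(E_j)=\varepsilon B_{ij},\qquad g_i(E_0)=\gamma+\varepsilon\alpha_i>0,\qquad g_0(E_j)=R(1-b_j)<0.$$
So $\pi_\varepsilon$ is hierarchical, and this is an open condition. We may also fix $\iota'\in(0,1)$ such that $r_i<(1-\iota')a_{in}$ for all $i<n$ and all $\pi$ near $\pi_\varepsilon$. In the rest of this proof, thresholds may depend on $\pi_\varepsilon$.

Consider an entire solution with coefficients $\pi_\varepsilon$ and $U\ge1-2\gamma$. Since $b_-(1-2\gamma)>1$, the rate $g_0$ is uniformly negative, so $v=0$. By (24), $u\cdot Bu\le0$, and hence $U\le1$. Therefore
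$$g_n=1-U+\varepsilon\sum_{1\le j<n}B_{nj}u_j\ge\omega(1-u_n),\qquad\text{where } \omega=\varepsilon\min_{1\le j<n}B_{nj}\in(0,1).$$

Now use compactness and Proposition 3(d). For $\pi$ near $\pi_\varepsilon$, large $t$ and $|x|\le2\mu t$, we obtain $g_n\ge\omega\iota'/2$ wherever $u_n\le1-\iota'$.

Choose $\ell$ with $A\ell^{-2}\le\omega\iota'/2$ and $4/\ell\le\mu$. Apply Lemma 1 along the lines $Y(t)=c'(t-t_3)$, where $|c'|\le4/\ell$ and $t_3$ is large. This gives $u_n\ge1-\iota'$ on $|x|\le3t/\ell$ for large $t$.

Finally fix $\pi$, and take any limit of translates by $(t_k,x_k)$ with $t_k\to\infty$ and $|x_k|\le2t_k/\ell$. In this limit, $g_i$ is uniformly negative for $i<n$, so $u_i=0$. Then $u_n$ is an entire solution of the logistic equation that is bounded away from zero. Hence $u_n=r_n/a_{nn}$. ∎

## 7. Proofs of Theorems 1 and 2

In both proofs we first assign the numbers $b_j$. This fixes $\pi_0$, and hence the constants $K$ of Theorem 3 and $\iota$ of Lemma 5. Put $Z=2K^4$.

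For a large $\Lambda\ge10(Z+1)$, we take
$$B=\hat B/\Lambda,\qquad \alpha=(2K^2/\Lambda,0,\dots,0),\qquad \delta=1/(8K\Lambda),$$
where $\hat B$ is specified below and satisfies (24). We then fix a small $\varepsilon$. The open set of coefficients is a neighborhood of $\pi_\varepsilon$ in which Theorem 3 and Lemmas 5 and 6 apply. Lemma 6 gives the hierarchy, the convergence to $E_n$, and $\underline c_n>0$.

Change time by $d\tau=(\varepsilon\kappa/\Lambda)\,dt$, and let $y_{ij}=\log(p_i/p_j)$. A dot denotes $d/d\tau$. By (18),

$$
|\dot y_{ij}-(\hat F_i-\hat F_j)|\le\tfrac18,\qquad \hat F=\hat Bp+(z,0,\dots,0),\qquad z=\frac{2K^2\kappa'}{\kappa}\in[2,Z]. \tag{25}
$$

We will use (25) only with the weaker error bound $1/4$. The term $z$ is an advantage that species $1$ has in the patch but not behind it.

### Proof of Theorem 2

Take $b_1=b_-$, $b_2=b_+$, $\Lambda\ge2KH(Z+1)$ and
$$\hat B=\begin{pmatrix}0&-\Lambda\\1&0\end{pmatrix}.$$
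Then $\hat F_2-\hat F_1=p_1+\Lambda p_2-z$. Hence
$$\dot y_{21}\ge\tfrac12\ \text{ if }p_2\ge\tfrac1{2KH},\qquad\quad \dot y_{21}\le-\tfrac12\ \text{ if }p_2\le\tfrac1{4\Lambda}.$$
Choose $s\in(0,1)$ with $K(2H^2s)^{1/K}<1/(4\Lambda)$, and use Theorem 3 with $\varsigma=s/H$.

For data in $\mathcal D_H$, (19) gives $p_2(t_\varepsilon)\ge1/(KH)$. So $p_1\to0$ and $m_2\to1$. Lemma 5 gives $\liminf X(t)/t\ge2-\mu$. Since $u_2(t,X(t))\ge cm_2(t)$, we get $\underline c_2\ge2-\mu$.

For the modified data, (19) gives $p_2(t_\varepsilon)<1/(4\Lambda)$, so $m_1\to1$. Lemma 5 and Proposition 3(b) give $\overline c_2\le70\mu<\eta$. ∎

### Proof of Theorem 1

First let $n=3$. Take $b_1=b_2=b_+$, $b_3=b_-$, $\varsigma=1/(2H)$ and

$$
\hat B=\begin{pmatrix}0&-\Lambda&-1\\ Z+1&0&-\Lambda\\ 1&1&0\end{pmatrix}.
$$

Using $p_1+p_2+p_3=1$, we compute

$$
\begin{aligned}
\hat F_1-\hat F_3&=z-1-\Lambda p_2,\\
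\hat F_2-\hat F_1&=Z+1-z+(\Lambda-Z-1)p_2-(\Lambda+Z)p_3,\\
\hat F_2-\hat F_3&=(Z+1)p_1-1-(\Lambda-1)p_3 .
\end{aligned}
$$

Put $\rho=1/(8\Lambda)$. Then (25) gives four rules.

- **(R1)** Always $\dot y_{13}\le Z$ and $\dot y_{23}\le(Z+1)p_1-\frac34-(\Lambda-1)p_3$.
- **(R2)** If $p_2\le\rho$, then $\dot y_{13}\ge\frac12$ and $\dot y_{21}\le Z$.
- **(R3)** If $p_3\le\rho$, then $\dot y_{21}\ge\frac12$ and $\dot y_{23}\ge-2$.
- **(R4)** If $p_2\ge\frac13$ and $p_3\le\frac1{10}$, then $\dot y_{21}\ge\Lambda/8$.

Fix $\ell\ge3$ with $e^{\ell}\ge\max\{KH,4/\iota\}$. Below, the constants $c$ do not depend on $\Lambda$, and $\Lambda$ is large in terms of $K$, $\ell$ and $\mu$. In particular, $\rho\le e^{-\ell}$.

A *cycle* starts at a time $\tau_0$ at which $y_{13},y_{23}\le\ell$. By (19), the initial time is such a time. A cycle has three stages.

**Stage A: species 3 leads.** This stage ends at the first time $\tau_1$ with $y_{13}=2\ell$.

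While $y_{13},y_{23}\le2\ell$, we have $p_3\ge e^{-2\ell}/3$. So (R1) gives
$$y_{23}(\tau)\le\ell-c\Lambda(\tau-\tau_0)$$
throughout the stage. For $\tau\ge\tau_0+1$ in this stage, it follows that $p_2\le\rho$, and then $\dot y_{13}\ge1/2$ by (R2). Thus $\tau_1<\infty$. Using (R1) again,

$$
\tau_1-\tau_0\ge\frac{2\ell-y_{13}(\tau_0)}{Z}\ge\frac\ell Z,\qquad y_{21}(\tau_1)\le-c\Lambda(\tau_1-\tau_0). \tag{26}
$$

On the possibly empty interval $[\tau_0+1,\tau_1-6\ell]$, we have $y_{13}\le-\ell$ and $p_2\le\rho$. Hence $p_1+p_2\le\iota/2$ there.

**Stage B: species 1 leads.** By (26), $y_{21}(\tau_1)<\log\rho$. This stage ends at the first later time $\tau_2$ with $y_{21}=\log\rho$.

During the stage $p_2\le\rho$, so (R2) gives $y_{13}\ge2\ell+(\tau-\tau_1)/2$. If the stage never ended, then $p_3\to0$, and (R3) would force $y_{21}\to\infty$. So $\tau_2<\infty$. By (R2), (26) and $|\log\rho|=o(\Lambda)$,

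$$
\tau_2-\tau_1\ge c\Lambda(\tau_1-\tau_0),\qquad y_{23}(\tau_2)\ge\tfrac12(\tau_2-\tau_1)-|\log\rho| . \tag{27}
$$

In particular, $\tau_2-\tau_1\ge c\Lambda$.

**Stage C: species 2 leads.** This stage ends at the first later time $\tau_3$ with $y_{23}=\ell$. During the stage, $p_3\le e^{-\ell}\le1/10$.

Rule (R3) applies as long as $y_{23}\ge|\log\rho|$. By (27), this lasts for a time of at least $(\tau_2-\tau_1)/5$, which exceeds $4|\log\rho|$. So $y_{21}$ reaches $0$ within time $2|\log\rho|$.

From then on, $p_2\ge1/3$, and $\dot y_{21}\ge\Lambda/8$ by (R4). If the stage never ended, then $p_1\to0$, and (R1) would force $y_{23}\to-\infty$. So $\tau_3<\infty$, and

$$
y_{13}(\tau_3)=\ell-y_{21}(\tau_3)\le\ell-\frac\Lambda{16}(\tau_3-\tau_2)\le\ell-c\Lambda(\tau_3-\tau_1). \tag{28}
$$

A new cycle therefore starts at $\tau_3$. By (26) and (28), its Stage A lasts at least $c\Lambda(\tau_3-\tau_1)$.

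**The speeds.** Call $[\tau_0,\tau_1]$ a *slow phase* and $[\tau_1,\tau_3]$ a *fast phase*. Each phase is at least $c\Lambda$ times as long as the previous one. Stage B alone is at least $c\Lambda$ times as long as the preceding slow phase.

These statements remain true in the variable $t$, because $\kappa\in[1/K,K]$. Write $t^{(j)}$ for the time $t$ corresponding to $\tau_j$. For large $\Lambda$, the cycles exhaust $[t_\varepsilon,\infty)$. Summing a geometric series, we find that all sufficiently late cycles satisfy

$$t^{(0)}\le\mu\,t^{(1)},\qquad t^{(1)}\le\mu\,t^{(2)}.$$

Recall that $m_i\le2p_i$. In what follows, $O(1)$ means bounded independently of the cycle.

In a slow phase, $m_3\ge1-\iota$ except on two intervals of length $O(1)$. Lemma 5 and Proposition 3(a) give
$$X(t^{(1)})\le3t^{(0)}+70\mu\,t^{(1)}+O(1)\le73\mu\,t^{(1)}+O(1).$$
By Proposition 3(b), $\underline c_i\le73\mu<\eta$ for $i=1,2,3$.

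Throughout a fast phase, $p_3\le e^{-\ell}$, so $m_1+m_2\ge1-\iota$. For $t=t^{(2)}$ and for $t=t^{(3)}$, Lemma 5 gives
$$X(t)\ge(2-\mu)(t-t^{(1)})-O(1)\ge(2-3\mu)t-O(1).$$
At $t^{(2)}$ we have $p_1\ge1/3$. At $t^{(3)}$ we have $p_2\ge1/3$ and $p_3=e^{-\ell}p_2$. Since $u_i(t,X(t))\ge cp_i(t)$, we conclude that $\overline c_i\ge2-3\mu>2-\eta$ for $i=1,2,3$. This proves the theorem for $n=3$.

**More species.** Let $n>3$. Give species $n-1$ and $n$ the roles of species $2$ and $3$. Make species $1,\dots,n-2$ copies of species $1$. That is, give them its values of $b$ and $\alpha$, and its interactions with the last two species. Between the copies, set $\hat B_{ij}=\operatorname{sign}(i-j)/16$. Then (24) holds.

Consider the vector $(p_1+\dots+p_{n-2},\,p_{n-1},\,p_n)$. The logarithmic derivative of a sum of positive functions is a convex combination of their logarithmic derivatives. So this vector satisfies the three-component version of (25), with error at most $\frac18+\frac1{16}<\frac14$. Its last component is initially at least $1/(KH)$. The argument above therefore applies unchanged, and gives $\underline c_n\le\eta$ and $\overline c_n\ge2-\eta$. ∎
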